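# Fair Ground-State Sampling of Degenerate Wishart Planted Instances in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a hybrid continuous-discrete algorithm that lists all ground states of the degenerate Wishart planted ensemble, and hence samples them exactly uniformly. For every ratio $0<\alpha<1$ of constraints to spins and every bias, it runs in polynomial time with high probability. It handles up to $\sqrt N/2$ randomly planted states on $N$ spins, given couplings with $O(N)$ bits. With $O(\log N)$ bits and a fixed number of planted states, a probabilistic variant runs in time $2^{O(N/\log\log N)}$. We also prove that the ensemble has an extensive free-energy barrier at every nonzero temperature, so that simulated tempering needs time $e^{\Omega(N)}$. The benchmark therefore admits a provably exponential speedup, and it is the same for "easy" and "hard" ground states.

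## 1 Introduction

Degenerate ground states have equal weight at equilibrium, but a solver stopped early may find one far more often than another. Leleu and Reifenstein (2024) built a degenerate Wishart planted ensemble (dWPE) to measure this effect. Their algorithm, MHCACm, combines chaotic amplitude control with Metropolis-Hastings steps. On a GPU it was about 100 times faster than simulated annealing on a CPU.

That advantage was measured on small instances, and it favors one ground state. At $N=140$ and bias $b=12$, MHCACm needs about $2.4\times10^3$ steps for the easy solution and $2.5\times10^5$ for the hard one. To our knowledge, no polynomial bound has been proved for any solver at fixed $\alpha<1$, even with one planted state.

In this work, we introduce a hybrid algorithm that finds every ground state in a single polynomial-time run (Theorem 1). We then reduce the precision to $O(\log N)$ bits while keeping the time subexponential (Theorem 2). Finally, we prove an exponential lower bound for local reversible dynamics on the same instances (Theorem 3). All results are analytical.

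## 2 Related Work

### 2.1 Discrete state MCMC optimizers

Hamze et al. (2020) introduced the Wishart planted ensemble. From mean-field calculations they predicted that, for $\alpha<1$, the uncorrelated phase is locally stable at every nonzero temperature. Theorem 3 proves this prediction in the form of a barrier. Deducing hitting times from such barriers is standard (Ben Arous et al., 2020; Bandeira et al., 2022).

### 2.2 Hybrid continuous-discrete optimizers

Chaotic amplitude control uses auxiliary variables to equalize the amplitudes of soft spins (Leleu et al., 2019). Ghimenti et al. (2026) analyze the coherent Ising machine on Wishart instances by statistical physics methods. Most recently, Demaurex et al. (2026) observed polynomial scaling for memcomputing at $\alpha=1$, where they note that the semidefinite relaxation is already exact. They also report simulations at $\alpha<1$. These scaling results are numerical.

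### 2.3 Lattice-based methods

Basis reduction solves low-density subset sum (Lagarias and Odlyzko, 1985), a connection that Hamze et al. mention. The closest results to Theorem 1 are those of Zadik et al. (2022) and Diakonikolas and Kane (2022), which recover one hypercube vector from a given subspace. Venkat (2023) uses basis reduction for the related detection problem. An Ising instance does not supply the subspace, because the diagonal of the Wishart matrix is deleted precisely to hide it.

We restore the diagonal by minimum trace factor analysis (see Saunderson et al., 2012). We separate the planted states by linearization, as Coron and Gini (2020) do for hidden subset sums. The sieve behind Theorem 2 is due to Kirchner and Fouque (2015), building on Blum et al. (2003), and its samples follow the reduction of Regev (2009). We include a proof of the version we need.

## 3 Method

### 3.1 Overview

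The input is a symmetric rational matrix $\tilde J$ with zero diagonal, and a tolerance $\eta=2^{-B}$. We seek minimizers of $\sigma^\top\tilde J\sigma$ over $\sigma\in\{-1,1\}^N$. The algorithm has three ingredients: (1) amplitude control makes the energy a positive definite form, (2) the spins are relaxed to integers and this form is reduced, (3) linear tests extract the binary states.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\circ$ for the entrywise product.

### 3.2 Deterministic continuous stage

Give each spin an auxiliary variable $\lambda_i$ and consider
$$\min\sum_i\lambda_i\quad\text{subject to}\quad\tilde J+\operatorname{diag}\lambda\succeq0.\tag{1}$$
We compute a feasible rational $\lambda$ whose value is within $N\eta$ of the optimum. The program is strictly feasible, and $0\le\lambda_i\le N\|\tilde J\|_F$ at the optimum, so the ellipsoid method does this in polynomial time (Grötschel et al., 1988).

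This is a convex form of amplitude control. The central path of (1) at parameter $\eta$ is defined by $\eta[(\tilde J+\operatorname{diag}\lambda)^{-1}]_{ii}=1$, which says that Gaussian soft spins at temperature $\eta$ all have unit variance.

We set
$$S=\tilde J+\operatorname{diag}\lambda+\eta I,\qquad\|y\|_S^2=y^\top Sy,\qquad\theta=4N\eta.\tag{2}$$
On spin configurations, $\|\sigma\|_S^2$ is the energy plus the constant $\operatorname{tr}S$.

### 3.3 Deterministic discrete stage

Apply the LLL algorithm (Lenstra et al., 1982) to $\mathbb Z^N$ with inner product $S$. In polynomial time it returns a basis $v_1,\dots,v_N$ whose Gram-Schmidt vectors satisfy $\|v_j^*\|_S^2\le2\|v_{j+1}^*\|_S^2$. Let $r$ be the last index with $\|v_r^*\|_S^2\le\theta$, or zero if there is none. Put $U=\operatorname{span}(v_1,\dots,v_r)$.

An integer vector whose last nonzero coefficient in this basis has index $j$ has norm at least $\|v_j^*\|_S$. Hence every $\sigma$ with $\|\sigma\|_S^2\le\theta$ lies in $U$.

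Next, fix $\sigma_1=1$ and assign the spins in order. A prefix $(\sigma_1,\dots,\sigma_j)$ is kept if the following linear system in an $N\times N$ matrix $Y$ is solvable:
$$Y=Y^\top,\quad\operatorname{range}Y\subseteq U,\quad Y_{ii}=1\ \ (i\le N),\quad Ye_i=\sigma_iYe_1\ \ (i\le j).\tag{3}$$
The prefixes of a configuration $\sigma\in U$ always pass, with $Y=\sigma\sigma^\top$. We list the surviving configurations with $\|\sigma\|_S^2\le\theta$, add their negatives, and sample uniformly from the list.

On any input, the list contains every configuration with $\|\sigma\|_S^2\le\theta$. A nonempty list therefore certifies that no minimizer was missed.

### 3.4 Probabilistic discrete stage

At low precision we replace Section 3.3 by a sieve. Given a bound $D$ on the number of planted states, try every set $\mathcal I$ of at most $D$ sites and every assignment $\sigma_{\mathcal I}$. With $\tau=N^{-2}$, draw independent $x\sim\mathcal N(0,\tau^2S/\theta)$ and $\xi\sim\mathcal N(0,\tau^2)$, and form
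$$u=x_{\mathcal I^c}\bmod1,\qquad p=\xi-x_{\mathcal I}\cdot\sigma_{\mathcal I}\bmod1.\tag{4}$$
If $\sigma_{\mathcal I}$ extends to a ground state, each pair $(u,p)$ is a noisy linear equation for the other spins. Appendix S3 solves these equations. We keep each result with $\|\sigma\|_S^2\le\theta$.

### 3.5 Summary of algorithms

The table summarizes our results for a fixed number of planted states and fixed bias.

| Algorithm | Bits $B$ | Time | Output |
|---|---|---|---|
| Sections 3.2 and 3.3 | $O(N)$ | $N^{O(1)}$ | all ground states |
| Sections 3.2 and 3.4 | $O(\log N)$ | $2^{O(N/\log\log N)}$ | all ground states |
| Simulated tempering | exact input | at least $e^{\Omega(N)}$ | any one ground state |

## 4 Benchmark

### 4.1 Degenerate planted Wishart instances

Fix $0<\alpha<1$, let $M=\lfloor\alpha N\rfloor$, and take $N$ large. The planted states $g_1,\dots,g_D\in\{-1,1\}^N$ are the columns of a matrix $G$. They span a subspace $\mathcal V$, and $P$ is the orthogonal projector onto $\mathcal V^\perp$. For an independent $N\times M$ standard Gaussian matrix $\hat W$ and a bias $b\ge0$, put
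$$A=I+\tfrac bN\mathbf 1\mathbf 1^\top,\qquad W=PA\hat W,\qquad Q=WW^\top.$$
The coupling matrix $J$ is $Q$ with its diagonal erased. Up to a constant and normalization, the energy is
$$H(\sigma)=|W^\top\sigma|^2/(2N),$$
and the set of ground states is $\mathcal G=\{\sigma:W^\top\sigma=0\}$.

In the *standard planting*, $g_1$ is at Hamming distance 3 from $\mathbf 1$, the other planted states are independent and uniform, and a uniformly random gauge is applied. Leleu and Reifenstein use $D=2$ and $\alpha=0.8$.

The solver receives $\tilde J$ with $\|\tilde J-J\|\le2^{-B}$, where the error may be adversarial. Theorems 1 and 2 allow any symmetric $A$ with $I\preceq A\preceq(1+b)I$, which covers every gauge. Below, $C_\alpha$ depends only on $\alpha$.

### 4.2 Computation time to find easy and hard solutions

**Theorem 1.** Let $D\le\sqrt N/2$ and $B\ge C_\alpha[N+\log(1+b)]$.

1. For any $G$, with probability at least $1-2e^{-N}$, the algorithm of Sections 3.2 and 3.3 lists exactly $\mathcal G$ in time $2^D\operatorname{poly}(N,B)$.
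2. If $g_2,\dots,g_D$ are independent and uniform, then with probability at least $1-3e^{-N/32}$ it lists $\mathcal G=\{\pm g_1,\dots,\pm g_D\}$ in time $\operatorname{poly}(N,B)$.

Each ground state is then sampled with probability exactly $1/|\mathcal G|$. The times to find the easy and the hard solution are both that of one run, and the bias enters only through its logarithm. The proof is in Appendices S1 and S2.

### 4.3 Sampling with logarithmic precision

**Theorem 2.** Fix $D$ and let $B\ge C_\alpha[D\log N+\log(1+b)]$. For any $G$, with probability at least $1-3e^{-N}$, the algorithm of Sections 3.2 and 3.4 lists exactly $\mathcal G$ in time $2^{O(N/\log\log N)}\operatorname{poly}(B)$.

For polynomially bounded bias, the algorithm thus tolerates inverse-polynomial errors in the couplings. The proof is in Appendix S3.

### 4.4 Computation time of reversible dynamics

Let $m(\sigma)=G^\top\sigma/N$ be the vector of overlaps, and let $\mu_\beta\propto e^{-\beta H}$. Define the *core* $\mathcal C=\{|m|<\delta\}$ and the *shell* $\mathcal S=\{\delta\le|m|\le2\delta\}$. Ground states have $|m|=1-o(1)$.

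**Theorem 3.** Consider the standard planting with $D$ fixed and $b=o(N^{1/4})$. For every $\bar\beta<\infty$ there are $\delta\in(0,1/4)$ and $c>0$ such that, with probability tending to one,
$$\mu_\beta(\mathcal S)\le e^{-cN}\mu_\beta(\mathcal C)\ \ \text{for all }\beta\le\bar\beta,\qquad\mu_\beta(\mathcal S)\le e^{-cN}\ \ \text{for all }\beta\ge0.$$

The proof is in Appendices S4 and S5. Call a move *local* if it flips at most $\delta N/(2\sqrt D)$ spins. Such a move changes $m$ by at most $\delta$, so it cannot jump over the shell.

**Simulated tempering.** Take local moves and any $K$ inverse temperatures including zero. Use the standard weights, under which all $K$ levels are equally likely at equilibrium (Marinari and Parisi, 1992). Start from uniform spins at $\beta=0$.

The initial law, and hence the law at every later time, is at most $K$ times the stationary law. The start lies in the core except with probability $e^{-\Omega(N)}$. A union bound over time shows that a ground state is reached within $T$ steps with probability at most $K(T+1)e^{-cN}+e^{-\Omega(N)}$. For polynomial $K$, the time to solution is therefore $e^{\Omega(N)}$, even with restarts.

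**Metropolis dynamics and parallel tempering.** Take local moves and $K$ replicas with $\beta\le\bar\beta$, started independently from $\mu_\beta(\,\cdot\mid\mathcal C\cup\mathcal S)$. The chain that rejects exits from $\mathcal C\cup\mathcal S$ is then stationary. It agrees with the original chain until a replica visits the shell, so the success probability is at most $K(T+1)e^{-cN}$.

## 5 Comparison to other approaches

Chaotic amplitude control varies its auxiliary variables in order to leave local minima. Here they converge, and their limit is the deleted diagonal. The relaxation need not be tight in the sense of returning a spin configuration: only its dual solution is used.

The lattice stage then avoids the barrier of Theorem 3, since it does not move through nearby spin configurations. Its need for precision is consistent with the evidence that noisy Wishart problems with $\alpha<1$ take nearly exponential time (Bandeira et al., 2020).

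The easy-hard distinction at fixed bias is also a finite-size effect. Lemma 4 shows that the biased and unbiased ensembles are within total variation distance $5b(b+2)/\sqrt N$. In the unbiased ensemble $g_1$ and $g_2$ are exchangeable. For $b=o(N^{1/4})$, no solver can therefore favor $g_1$ over $g_2$ on more than a fraction $1/2+o(1)$ of instances.

## 6 Conclusion

The ground states of the dWPE can be sampled exactly fairly in polynomial time, while simulated tempering needs exponential time to find any of them. Fair sampling remains subexponential with logarithmic precision.

These results are asymptotic and use the planted structure. We make no claim about wall-clock times at $N=100$ or $140$, about GSET, or about Boltzmann sampling at positive temperature. Our lower bound does not cover arbitrary annealing schedules or the nonlocal proposals of MHCACm. Polynomial time with $O(\log N)$ bits remains open.

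## References

- Bandeira, El Alaoui, Hopkins, Schramm, Wein, Zadik. The Franz-Parisi criterion and computational trade-offs in high dimensional statistics. NeurIPS, 2022.
- Bandeira, Kunisky, Wein. Computational hardness of certifying bounds on constrained PCA problems. ITCS, 2020.
- Ben Arous, Gheissari, Jagannath. Algorithmic thresholds for tensor PCA. Ann. Probab., 2020.
- Blum, Kalai, Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. J. ACM, 2003.
- Chatterjee. A generalization of the Lindeberg principle. Ann. Probab., 2006.
- Coron, Gini. A polynomial-time algorithm for solving the hidden subset sum problem. CRYPTO, 2020.
- Demaurex, Sipling, Di Ventra. Efficient ground-state search of fully connected spin glasses with memcomputing. arXiv:2612.04236, 2026.
- Diakonikolas, Kane. Non-Gaussian component analysis via lattice basis reduction. COLT, 2022.
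- Ghimenti, Sriram, Yamamura, Mabuchi, Ganguli. The geometry and dynamics of annealed optimization in the coherent Ising machine with hidden and planted solutions. Phys. Rev. E, 2026.
- Grötschel, Lovász, Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- Hamze, Raymond, Pattison, Biswas, Katzgraber. Wishart planted ensemble. Phys. Rev. E, 2020.
- Kirchner, Fouque. An improved BKW algorithm for LWE with applications to cryptography and lattices. CRYPTO, 2015.
- Lagarias, Odlyzko. Solving low-density subset sum problems. J. ACM, 1985.
- Leleu, Reifenstein. Non-equilibrium dynamics of hybrid continuous-discrete ground-state sampling. arXiv:2410.22625, 2024.
- Leleu, Yamamoto, McMahon, Aihara. Destabilization of local minima in analog spin systems by correction of amplitude heterogeneity. Phys. Rev. Lett., 2019.
- Lenstra, Lenstra, Lovász. Factoring polynomials with rational coefficients. Math. Ann., 1982.
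- Marinari, Parisi. Simulated tempering: a new Monte Carlo scheme. Europhys. Lett., 1992.
- Regev. On lattices, learning with errors, random linear codes, and cryptography. J. ACM, 2009.
- Saunderson, Chandrasekaran, Parrilo, Willsky. Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. SIAM J. Matrix Anal. Appl., 2012.
- Venkat. Efficient algorithms for certifying lower bounds on the discrepancy of random matrices. ITCS, 2023.
- Zadik, Song, Wein, Bruna. Lattice-based methods surpass sum-of-squares in clustering. COLT, 2022.

# Appendix

## S1 Analysis of the continuous stage

### S1.1 Recovery of the diagonal

Write $\Delta=\tilde J-J$. The choice $\lambda_i=Q_{ii}+\eta$ is feasible in (1), so $\operatorname{tr}S\le\operatorname{tr}Q+3N\eta$. Every $g\in\mathcal G$ has $g^\top Jg=-\operatorname{tr}Q$, and hence
$$\|g\|_S^2=g^\top\Delta g-\operatorname{tr}Q+\operatorname{tr}S\le\theta.\tag{S1}$$

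Write $S-Q=\Delta+\operatorname{diag}d$. Since $Qg=0$, we have $d\circ g=Sg-\Delta g$. The entries of $g$ are $\pm1$ and $S\succeq0$, so
$$\max_i|d_i|\le|Sg|+\eta\sqrt N\le\sqrt{\theta\operatorname{tr}S}+\eta\sqrt N.$$

Let $L=(1+b)N$. A chi-square tail bound gives $\operatorname{tr}Q\le(1+b)^2\|\hat W\|_F^2\le2L^2$, except with probability $e^{-N}$. On this event $\operatorname{tr}S\le4L^2$ and $\theta\le L^2$, so
$$\|S-Q\|\le\sqrt{\theta\operatorname{tr}S}+\theta\le6L\sqrt{N\eta}.\tag{S2}$$

### S1.2 Absence of spurious integer vectors

Let $\gamma\ge1$, and suppose $y\in\mathbb R^N$ satisfies $\|y\|_S\le\gamma\sqrt\theta$. Since $S\succeq\eta I$, we have $|y|\le R:=2\gamma\sqrt N$. By (S2),
$$|W^\top y|^2\le\eta R^2+6L\sqrt{N\eta}\,R^2\le t^2,\qquad t:=R\,(49L^2N\eta)^{1/4}.\tag{S3}$$

For $v\in\mathbb Z^N\setminus\mathcal V$, the squared distance $|Pv|^2$ is a ratio of two Gram determinants. The denominator is that of a basis of $\mathcal V$ chosen among the $g_a$, and is at most $N^D$. The numerator is that of the same basis together with $v$, and is a positive integer. Thus the points of $P\mathbb Z^N$ are at least $\nu=N^{-D/2}$ apart. By comparing volumes, at most $(3R/\nu)^N$ of them have norm at most $R$.

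For nonzero $z\in P\mathbb Z^N$, the vector $W^\top z=\hat W^\top Az$ has $M$ independent centered Gaussian entries of variance at least $\nu^2$. Hence $\mathbb P(|W^\top z|\le t)\le(t/\nu)^M$. The probability that some nonzero $z\in P\mathbb Z^N$ has both $|z|\le R$ and $|W^\top z|\le t$ is therefore at most
$$(3R/\nu)^{2N}(49L^2N\eta)^{M/4}.$$
This is below $e^{-N}$ when, for a large enough constant $C'_\alpha$,
$$B\ge C'_\alpha[\log\gamma+D\log N+\log(1+b)].\tag{S4}$$
Applying (S3) to $y=v-w$, with $z=Py=Pv$, gives the following.

**Lemma 1.** Under (S4), with probability at least $1-2e^{-N}$, the following holds for all admissible $\tilde J$ and $\lambda$. If $v\in\mathbb Z^N$, $w\in\mathcal V$ and $\|v-w\|_S\le\gamma\sqrt\theta$, then $v\in\mathcal V$. In particular, by (S1),
$$\mathcal G=\mathcal V\cap\{-1,1\}^N=\{\sigma:\|\sigma\|_S^2\le\theta\}.$$

## S2 Analysis of the discrete stage

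### S2.1 Recovery of the planted subspace

Take $\gamma=2^{N/2}$, for which the hypotheses of Theorem 1 imply (S4). Section 3.3 and (S1) give $\mathcal V\subseteq U$.

For $j\le r$, the LLL inequalities give $\|v_j^*\|_S^2\le2^N\theta$. Also $v_j^*=v_j-w$ for some $w\in\operatorname{span}(v_1,\dots,v_{j-1})$. Induction on $j$ with Lemma 1 shows that $v_j\in\mathcal V$. Thus $U=\mathcal V$.

### S2.2 Number of surviving prefixes

If $Y$ solves (3), then $Ye_1\in\mathcal V$ begins with $\sigma_1,\dots,\sigma_j$. The surviving prefixes of length $j$ therefore lie in a subspace of dimension at most $D$. A vector in that subspace is determined by some fixed set of at most $D$ coordinates, so at most $2^D$ prefixes survive.

Suppose now that $\mathbf 1$ and the vectors $g_a\circ g_{a'}$, $a<a'$, are linearly independent. Then $G$ has full column rank, and $Y=GCG^\top$ with $C$ symmetric. The unit diagonal of $Y$ means
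$$(\operatorname{tr}C)\mathbf 1+2\sum_{a<a'}C_{aa'}\,g_a\circ g_{a'}=\mathbf 1,$$
so $C$ is diagonal with trace one. The last condition in (3) becomes $C_{aa}(G_{ia}-\sigma_iG_{1a})=0$ for all $a$ and all $i\le j$. Choosing $a$ with $C_{aa}\ne0$ shows that the prefix belongs to $\pm g_a$. At most $D$ prefixes survive.

For random planting, form the matrix whose columns are these $1+\binom D2\le N/8$ vectors. Its $i$-th row lists the multilinear monomials of degree at most two in the independent signs $G_{i1}G_{ia}$, $a\ge2$. A nonzero multilinear polynomial of degree at most two is nonzero on at least a quarter of the cube. Until the rank is full, each new row thus increases it with probability at least $1/4$. By Chernoff's bound, independence fails with probability at most $e^{-N/32}$.

**Lemma 2.** On the event of Lemma 1, $U=\mathcal V$ and at most $2^D$ prefixes of each length survive. For random planting, except with additional probability $e^{-N/32}$, only prefixes of the $\pm g_a$ survive.

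Each test (3) is a rational linear system of polynomial size. Lemmas 1 and 2 therefore prove Theorem 1. ∎

## S3 Analysis of the probabilistic stage

Apply Lemma 1 with $\gamma=N^3$. Every configuration that is kept lies in $\mathcal G$, so it suffices to show that each $g\in\mathcal G$ is found.

Choose $\mathcal I$ with $|\mathcal I|=\dim\mathcal V$ such that restriction to $\mathcal I$ is injective on $\mathcal V$, and take $\sigma_{\mathcal I}=g_{\mathcal I}$. Put $\|v\|_*=\|v\|_S/\sqrt\theta$. Then $\|g\|_*\le1$, while every nonzero integer vector vanishing on $\mathcal I$ has $\|v\|_*>\gamma$.

### S3.1 Distribution of the samples

The samples (4) satisfy $p=u\cdot g_{\mathcal I^c}+\epsilon\bmod1$. Here $\epsilon=\xi-x\cdot g$ is centered Gaussian with variance at most $2\tau^2$.

For an integer vector $v$ vanishing on $\mathcal I$ and $j\in\mathbb Z$, the Fourier coefficient of $(u,\epsilon\bmod1)$ at $(v,j)$ is
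$$\exp\big[-2\pi^2\tau^2(\|v-jg\|_*^2+j^2)\big]\le\exp\big[-6\tau^2(\|v\|_*^2+j^2)\big].$$
The inequality follows from $\|v\|_*\le\|v-jg\|_*+|j|$.

The coefficients with $v=0$ describe the ideal law, in which $u$ is uniform and independent of $\epsilon$. By packing, at most $(2s+3)^N$ vectors have $\|v\|_*\le(s+1)\gamma$. Since $\tau\gamma=N$, the other coefficients sum to at most
$$O(N^2)\sum_{s\ge1}(2s+3)^Ne^{-6N^2s^2}\le e^{-N^2}.$$
We will draw $2^{o(N)}$ samples, so we may treat them all as ideal, at a cost $e^{-N^2/2}$ in probability.

### S3.2 The sieve

To determine one spin $g_i$, we eliminate all other coordinates of $u$. Set
$$k=\lceil\log_2N\rceil,\qquad k_0=\lceil\sqrt k\rceil,\qquad X=\lceil3N/\ln k\rceil.$$
Partition those coordinates into blocks indexed by $l=k,k-1,\dots,k_0$, of sizes $n_l\le\lfloor X/l\rfloor$. This is possible because $\sum_l\lfloor X/l\rfloor\ge(3/2-o(1))N$.

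Start with $2^{4X}$ samples. At level $l$, divide each coordinate of the block into $2^l$ equal intervals, which gives at most $2^X$ cells. Form disjoint pairs of samples within each cell, subtract them, and drop the block. At least $2^{4X-k}-2^X\ge2^{3X}$ samples remain after the last level.

Given the cell labels, the offsets within cells are independent and uniform. They are also independent of the errors and of the remaining coordinates. The new samples are therefore independent and ideal. Their error is the difference of two old errors plus a signed sum of offset differences. Consequently $\rho=\mathbb Ee^{2\pi\mathrm i\epsilon}$ changes at level $l$ to
$$\rho^2\left(\frac{\sin(\pi2^{-l})}{\pi2^{-l}}\right)^{2n_l}\ge\rho^2e^{-4n_l4^{-l}}.$$
Its final value satisfies
$$-\ln\rho\le2^k\cdot4\pi^2\tau^2+\sum_l2^{l-k_0}\cdot4n_l4^{-l}\le o(1)+4N4^{-k_0}=o(X).$$
In particular $\rho\ge2^{-X}$.

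The final samples have $p=g_iu_i+\epsilon\bmod 1$, so
$$\mathbb E[\sin(2\pi u_i)\sin(2\pi p)]=g_i\rho/2.$$
By Hoeffding's inequality, the empirical mean has sign $g_i$ except with probability $\exp(-2^X/8)$. Computing the samples to accuracy $2^{-N^2}$ changes a cell label or this sign with probability $e^{-\Omega(N^2)}$.

**Lemma 3.** For this choice of $\mathcal I$ and $\sigma_{\mathcal I}$, the sieve recovers $g$ in time $2^{4X}\operatorname{poly}(N,B)$, except with probability $e^{-\Omega(N^2)}$.

There are $N^{O(D)}$ choices to try and at most $2^D$ ground states. This proves Theorem 2. ∎

## S4 Effect of the bias

Before the gauge is applied, the columns of $W$ have covariance
$$PA^2P=P+\frac{b(b+2)}N(P\mathbf 1)(P\mathbf 1)^\top.$$
Since $|P\mathbf 1|^2\le|\mathbf 1-g_1|^2=12$, the bias changes one eigenvalue from $1$ to $1+\vartheta$, with $\vartheta\le12b(b+2)/N$. Given $G$, the Kullback-Leibler divergence from the unbiased law is
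$$\tfrac M2[\vartheta-\ln(1+\vartheta)]\le M\vartheta^2/4.$$
The random gauge makes the entries of $G$ independent uniform signs. Pinsker's inequality gives the following.

**Lemma 4.** Under the standard planting, the law of $(G,W)$ is within total variation distance $5b(b+2)/\sqrt N$ of the law with $b=0$ and uniform $G$.

## S5 Free-energy barrier

By Lemma 4, we may take $b=0$ and $G$ uniform. The idea is to compare with Gaussian planted vectors, for which rotation invariance yields a barrier of order $\delta^2N$. Returning to binary vectors costs only $O(\delta^4N)$.

Fix $\beta\le\bar\beta$, and write "whp" for "with probability tending to one". Define
$$h(y)=\frac{|\hat W^\top y|^2}{2N},\qquad Z_0=\sum_\sigma e^{-\beta h(\sigma)},\qquad f=\mathbb E\ln Z_0,\qquad Z(\mathcal A)=\sum_{\sigma\in\mathcal A}e^{-\beta H(\sigma)}.$$
Thus $H(\sigma)=h(P\sigma)$.

For binary or Gaussian $G$, whp $G^\top G/N=I+o(1)$ and $\|W\|\le\|\hat W\|\le3\sqrt N$. In particular $|\nabla h(y)|\le9|y|$. The Gaussian Poincaré inequality gives $\operatorname{Var}\ln Z_0=O(N)$, so whp $\ln Z_0=f+o(N)$.

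### S5.1 Weight of the core

The measure proportional to $e^{-\beta h}$ is independent of $G$, so the expected average of $|m|^2$ under it is $D/N$. Whp it gives mass at least $1/2$ to $\{|m|\le N^{-1/4}\}$. On this set $|\sigma-P\sigma|=O(N^{1/4})$, and so $H-h=o(N)$. Hence whp
$$\ln Z(\mathcal C)\ge f-o(N).\tag{S5}$$

### S5.2 Gaussian planted vectors

Put $c_1=(1-\alpha)/16$ and $\kappa=162\bar\beta^2+1$. Choose $0<\varepsilon\le1/4$ with $18\bar\beta^2\varepsilon^2\le c_1$. Fix a smooth $\varphi:\mathbb R^D\to[0,1]$ with $\varphi(0)=0$ and $\varphi=1$ outside the open unit ball. For $a\in\mathbb R^D$ with $\delta\le|a|\le2\delta$, define
$$F_a=\ln\sum_\sigma e^{\Phi_\sigma},\qquad\Phi_\sigma=-\beta h(\sigma-Ga)-N\kappa\delta^2\varphi\Big(\frac{m(\sigma)-a}{\varepsilon\delta}\Big).$$
In this subsection $G$ has independent standard Gaussian entries. We split the sum into two parts.

*Terms with $|m-a|\ge\varepsilon\delta$.* Convexity gives $h(\sigma-Ga)\ge h(\sigma)-Ga\cdot\nabla h(\sigma)$. Moreover,
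$$\mathbb E_G\,e^{\beta Ga\cdot\nabla h(\sigma)}=e^{\beta^2|a|^2|\nabla h(\sigma)|^2/2}\le e^{162\beta^2\delta^2N}.$$
By Markov's inequality and the choice of $\kappa$, these terms whp total at most $Z_0e^{-\delta^2N+o(N)}$.

*Terms with $|m-a|<\varepsilon\delta$.* Write $\sigma-Ga=P\sigma+w$ with $w\in\mathcal V$. Whp, all these terms satisfy
$$|w|\le2\varepsilon\delta\sqrt N,\qquad|(I-P)\sigma|^2\ge\delta^2N/4.$$
Dropping a square gives $h(\sigma-Ga)\ge H(\sigma)+(W^\top\sigma)\cdot(\hat W^\top w)/N$. Given $(G,W)$, the vector $\hat W^\top w$ has law $\mathcal N(0,|w|^2I_M)$. The conditional mean of $e^{\Phi_\sigma}$ is therefore at most
$$e^{-\beta H(\sigma)+18\beta^2\varepsilon^2\delta^2N}\le e^{-\beta H(\sigma)+c_1\delta^2N}.$$

Now condition on $W$ alone, which determines $H$. By rotation invariance, $\mathcal V$ is a uniformly random $D$-dimensional subspace of $\ker W^\top$, a space of dimension $N-M$. Thus $|(I-P)\sigma|^2/N$ is stochastically dominated by a $\operatorname{Beta}(\frac D2,\frac{N-M-D}2)$ variable. It reaches $\delta^2/4$ with probability at most
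$$e^{-(N-M)\delta^2/8+o(N)}=e^{-2c_1\delta^2N+o(N)}.$$
Applying Markov's inequality at both steps, these terms whp total at most $Z_We^{-c_1\delta^2N+o(N)}$, where $Z_W=\sum_\sigma e^{-\beta H(\sigma)}$.

It remains to compare $Z_W$ with $Z_0$. Write $W=O(W^\top W)^{1/2}$. The frame $O$ is Haar distributed and independent of $W^\top W$, which is Wishart with $N-D$ degrees of freedom. For an independent $M\times D$ standard Gaussian matrix $\Xi$, the matrix $O(W^\top W+\Xi\Xi^\top)O^\top$ has the law of $\hat W\hat W^\top$.

Let $Z_0'$ be the corresponding copy of $Z_0$. Jensen's inequality gives
$$0\le\ln Z_W-\ln Z_0'\le\frac{\beta}{2N}\sum_\sigma\mu_\beta(\sigma)\,|\Xi^\top O^\top\sigma|^2.$$
The right side has mean at most $\beta D/2$, so whp $\ln Z_W\le f+o(N)$.

Both parts of the sum are now controlled. Since $F_a/N$ is bounded in $L^2$, we conclude that
$$\mathbb E_{\rm Gauss}F_a\le f-c_1\delta^2N+o(N).\tag{S6}$$

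### S5.3 Return to binary planted vectors

We replace the entries of $G$ one at a time, by Lindeberg's method (see Chatterjee, 2006). Here constants $C$ do not depend on $\delta$ or $N$.

Consider derivatives in one entry $t=G_{id}$. Let $\langle\cdot\rangle$ be the average with weights proportional to $e^{\Phi_\sigma}$. The derivative $F_a^{(4)}$ is a fixed combination of products of such averages, of total order four in the derivatives of $\Phi$. Hölder's inequality therefore gives
$$|F_a^{(4)}|\le C\sum_{j=1}^4\langle|\Phi^{(j)}|^{4/j}\rangle.$$

Let $\omega$ be row $i$ of $\hat W$, and put $y=\sigma-Ga$ and $\ell=\omega\cdot\hat W^\top y/N$. The energy term of $\Phi$ has first derivative $\beta a_d\ell$, second derivative $-\beta a_d^2|\omega|^2/N$, and no others. The penalty term has first derivative at most $C\delta$ in absolute value, and higher derivatives $O_\delta(1/N)$. Hence
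$$|F_a^{(4)}|\le C\delta^4\big(1+\langle\ell^4\rangle+|\omega|^4/N^2\big)+o(1).\tag{S7}$$

To bound $\langle\ell^4\rangle$, write $\hat W^\top y=v+y_i\omega$, and set
$$\varrho=1+\max_\sigma|v|/N,\qquad\zeta=\frac{\omega\cdot v}{N\varrho},\qquad\bar y=1+|(Ga)_i|.$$
Given everything except $\omega$, each $\zeta$ is centered Gaussian with variance at most one. Let $\langle\cdot\rangle'$ be the average with $\omega$ set to zero. Then $\chi=\langle e^{\zeta^2/4}\rangle'\ge1$ satisfies $\mathbb E\chi\le\sqrt2$.

Restoring $\omega$ multiplies the weights by $e^\Psi$, where
$$|\Psi|\le\zeta^2/8+\Psi_0,\qquad\Psi_0=2\beta^2\bar y^2\varrho^2+\beta\bar y^2|\omega|^2/(2N).$$
Jensen's inequality gives $\langle e^\Psi\rangle'\ge e^{-\Psi_0}\chi^{-1/2}$, and hence $\langle e^{\zeta^2/8}\rangle\le e^{2\Psi_0}\chi^{3/2}$. The function $(1+\ln x)^2$ is concave and increasing for $x\ge1$, so
$$\langle(1+\zeta^2/8)^2\rangle\le(1+2\Psi_0+\tfrac32\ln\chi)^2.$$

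For any mixture of binary and Gaussian entries in $G$, the variables $\varrho$, $|\omega|^2/N$, $\ln\chi$ and $\bar y/(1+|t|)$ have bounded moments of every order. Since $\ell=\varrho\zeta+y_i|\omega|^2/N$, the mean of (S7) at fixed $t$ is at most $(C\delta^4+o(1))(1+|t|)^C$.

Signs and standard Gaussians share their first three moments. By Taylor's theorem, each of the $ND$ replacements changes $\mathbb EF_a$ by at most $C\delta^4+o(1)$. For a sufficiently small fixed $\delta$, (S6) gives
$$\mathbb E_{\rm binary}F_a\le f-\tfrac12c_1\delta^2N+o(N).\tag{S8}$$

### S5.4 Weight of the shell

For binary $G$, the variable $F_a$ concentrates. Given $G$, its variance is $O(N)$ by the Poincaré inequality. The conditional mean $\mathbb E[F_a\mid G]$ is invariant under row permutations, and changing $j$ rows changes it by $O(\sqrt{jN})$. There are only $2^D$ row types, so two independent copies of $G$ can be matched in all but $O(\sqrt N)$ rows on average. Hence $\mathbb E|F_a-\mathbb EF_a|=O(N^{3/4})$.

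If $|m(\sigma)-a|\le s$, then $|P\sigma-(\sigma-Ga)|\le(s+o(1))\sqrt N$. It follows that
$$\ln Z(\{|m-a|\le s\})\le F_a+O_\delta(sN)+o(N).$$
Cover $\{\delta\le|a|\le2\delta\}$ by finitely many balls of small fixed radius $s$. Together with (S5) and (S8), this gives whp
$$Z(\mathcal S)\le e^{-c_1\delta^2N/4}Z(\mathcal C).$$
Since $0\le H\le9N/2$, a finite grid in $\beta$ makes the bound uniform on $[0,\bar\beta]$, with a smaller constant. This is the first claim of Theorem 3.

For the second claim, we may assume from the outset that $(1+\bar\beta/2)^{\alpha/2}\ge8$. Whp all shell states have $|P\sigma|^2\ge N/2$. Given such a $G$, at $\beta=\bar\beta$,
$$\mathbb EZ(\mathcal S)\le2^N(1+\bar\beta/2)^{-M/2}=O(4^{-N}).$$
Thus whp $Z(\mathcal S)\le2^{-N}$ at $\bar\beta$, and by monotonicity at every larger $\beta$. The full partition function is at least one, because $H(g_1)=0$. Hence $\mu_\beta(\mathcal S)\le2^{-N}$ for all $\beta\ge\bar\beta$, while smaller $\beta$ are covered by the first claim. This proves Theorem 3. ∎
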